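# Almost Eberlein Compacta Below the First Weakly Mahlo Exist

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1 – λ-Eberlein does not imply Eberlein for λ < first weakly Mahlo**

[For each such $\lambda\ge\aleph_2$ we build, in ZFC, a compact space which is not Eberlein, although its continuous images of weight $<\lambda$ are uniform Eberlein. For $\lambda=\aleph_2$ this removes the set-theoretic hypothesis from the negative answer of Magidor and Plebanek to a question of Tkachuk.]

**§2 – Banach spaces, point-countable bases and non-reflection**

[We derive the version for weakly compactly generated spaces, and show that having a point-countable base does not reflect for first countable spaces.]

**§3 – The bound is $\omega_1$-strong compactness, but not necessarily**

[Under CH, and much more generally, "κ-Eberlein implies Eberlein" holds exactly when κ is $\omega_1$-strongly compact. Some hypothesis is needed.]

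## §1 λ-Eberlein Does Not Imply Eberlein for λ < First Weakly Mahlo

**1.0 Definition.** 1) A compact (Hausdorff) space $K$ is *Eberlein* if it is homeomorphic to a weakly compact subset of a Banach space, and *uniform Eberlein* if a Hilbert space can be used. It is *Gul'ko* if $C_p(K)$ is a Lindelöf Σ-space. It is *Corson* if it embeds in the set of countably supported points of some $\mathbb R^\Gamma$. It is well known that
$$\text{uniform Eberlein}\Rightarrow\text{Eberlein}\Rightarrow\text{Gul'ko}\Rightarrow\text{Corson}.$$

2) $K$ is *λ-(uniform) Eberlein* if each continuous Hausdorff image of $K$ of weight $<\lambda$ is (uniform) Eberlein.

3) A cardinal λ, regular or not, is *small* if it is uncountable and there is no weakly Mahlo cardinal $\le\lambda$.

4) $u(\lambda)=\mathrm{cf}([\lambda]^{\aleph_0},\subseteq)$. So $\lambda\le u(\lambda)\le\lambda^{\aleph_0}$ for uncountable λ, and $u(\aleph_n)=\aleph_n$ for $1\le n<\omega$.

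**1.1 Theorem (ZFC).** *For every small $\lambda\ge\aleph_2$ there is a zero-dimensional Corson compact space $K$, with $\lambda\le w(K)\le u(\lambda)$, which is λ-uniform Eberlein and is not Gul'ko.*

*In particular, some non-Eberlein compact space of weight $\aleph_2$ has only uniform Eberlein continuous images of weight $\le\aleph_1$.*

**Explanation of the History.** For abelian groups and transversals, the reach of ZFC incompactness is known. There is none at singular cardinals [Sh:52]. Examples occur cofinally below the first fixed point of the aleph function, and consistently they stop there [MgSh:204]. More operations producing examples are given in [Sh:523]. The positive theorems cover every notion of freeness satisfying suitable axioms, so the natural next question concerns properties outside those axioms.

One test case is Tkachuk's question whether $\aleph_2$-Eberlein implies Eberlein ([Tk], [TT]). Magidor and Plebanek [MP] gave a counterexample, assuming a non-reflecting stationary subset of $\omega_2$ consisting of ordinals of countable cofinality. Consistently, relative to large cardinals, there is no such set, and we know of no earlier example in ZFC.

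Theorem 1.1 says that the hypothesis is unnecessary and that the first fixed point is no barrier. Singular compactness fails too: under GCH we get an example of weight exactly λ for every small $\lambda\ge\aleph_2$ of uncountable cofinality. We prove nothing new about the spectrum of almost free groups itself.

Several ingredients are borrowed:

- Compacta made from adequate families, and the criteria in 1.12, go back to Talagrand [Ta]; see also [LS]. Spaces of cliques were studied by Bell [Be].
- Pressing down on the first terms of an enumeration is the usual argument for ladder systems; see [LL].
- The passage from $\gamma$ to $\min(C_\gamma\setminus\eta)$ and $\sup(C_\gamma\cap\eta)$ comes from Todorčević's walks [To].
- The finite sequences of regular cardinals in 1.7 are suggested by the λ-sets of [Sh:161].

The heart of the matter is Lemma 1.3.

**1.2 Definition.** 1) A *κ-local family* is a sequence $\bar g=\langle g_a:a\in A\rangle$ of functions $g_a:Z_a\to\omega$ such that any fewer than κ of the sets $Z_a$ have a common point. Its size is $|A|$.

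2) For $d<\omega$, we write $a\perp_d b$ if no $z\in Z_a\cap Z_b$ satisfies $g_a(z)=g_b(z)\le d$. This implies $a\perp_{d'}b$ for $d'\le d$.

3) $\bar g$ is *tangled* if for every $\Phi:A\to{}^\omega\omega$ there are $a^*\in A$ and $a_k\in A$ $(k<\omega)$ such that, letting $m_k=\Phi(a^*)(k)$:

- (a) $\Phi(a_k)(k)=m_k$ for every $k$;
- (b) $a_k\perp_{m_k}a_l$ whenever $k<l$.

**1.3 Lemma.** *If λ is small, there is a tangled λ-local family of size $u(\lambda)$.*

**1.4 Convention.** Up to the end of the proof of 1.3, λ is a fixed small cardinal. For each limit ordinal $\gamma<\lambda$ fix a cofinal $C_\gamma\subseteq\gamma$ of order type $\mathrm{cf}(\gamma)$, and let $\bar C=\langle C_\gamma\rangle$. Let χ be a large enough regular cardinal.

A *model* is a countable $N\prec(H(\chi),\in)$ with $\lambda,\bar C\in N$. For each model fix an enumeration $N=\{x_{N,i}:i<\omega\}$. A *type* is a pair $(\theta,\nu)$ of infinite regular cardinals with $\nu<\theta\le\lambda$.

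**1.5 Definition.** For a model $N$ and a type $(\theta,\nu)$, let $M(N,\theta,\nu)$ be the set of $\gamma<\theta$ such that:

- (a) $\mathrm{cf}(\gamma)=\nu$ and $N\cap\theta\subseteq\gamma$;
- (b) for every $\eta\in N\cap\theta$, both $\min(C_\gamma\setminus\eta)$ and $\sup(C_\gamma\cap\eta)$ belong to $N$.

**1.6 Claim.** *If $N$ is a model and $\beta\in\lambda\setminus N$, there is a triple $(f,\theta,\nu)\in N$ such that $f:\lambda\to\lambda$, $(\theta,\nu)$ is a type, and $f(\beta)\in M(N,\theta,\nu)$.*

*Proof.* Let γ be the least ordinal outside $N$ of the form $f(\beta)$ with $f\in N\cap{}^\lambda\lambda$. It exists because the identity is in $N$. By minimality:

$(*)_1$ if $h\in N\cap{}^\lambda\lambda$ and $h(\gamma)<\gamma$, then $h(\gamma)\in N$.

Let $\theta\le\lambda$ be the least ordinal in $N$ above γ. Then θ is a limit ordinal and $N\cap\theta\subseteq\gamma$. Next:

$(*)_2$ if $D\in N$ is a club of θ, then γ is a limit point of $D$.

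Otherwise $\sup(D\cap\gamma)<\gamma$, so this supremum is in $N$ by $(*)_1$. The first member of $D$ above it then lies in $N\cap\theta\subseteq\gamma$, which is absurd.

Suppose $\mathrm{cf}(\theta)<\theta$, and take a club $D\in N$ of θ of order type $\mathrm{cf}(\theta)$. Since $\mathrm{cf}(\theta)\in N\cap\theta$, we have $\xi=\mathrm{otp}(D\cap\gamma)<\mathrm{cf}(\theta)<\gamma$. So $\xi\in N$ by $(*)_1$. By $(*)_2$, γ is the ξ-th member of $D$, so $\gamma\in N$, a contradiction. Hence θ is regular, and it is uncountable because $\omega\le\gamma<\theta$.

As θ is not weakly Mahlo, $N$ contains a club of θ with no regular cardinal in it. By $(*)_2$, γ is a singular limit ordinal. So $\nu=\mathrm{cf}(\gamma)<\gamma$, and $\nu\in N$ by $(*)_1$. Finally, the two ordinals in 1.5(b) are below γ, so they are in $N$ by $(*)_1$. $\square_{1.6}$

We now select models for which the sets $M(N,\theta,\nu)$ are disjoint. The auxiliary set $Q$ below is empty except in §3.

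**1.7 Definition.** Fix a set $Q$.

1) A *pattern* is a finite set $t$ of types with distinct first coordinates, such that $\nu>\aleph_0$ whenever $(\theta,\nu)\in t$ and $\theta>\aleph_1$.

2) A pattern $t$ *covers* a finite sequence if, for each entry of the form $(f,\theta,\nu)$ with $(\theta,\nu)$ a type, there is $\nu'\ge\nu$ with $(\theta,\nu')\in t$. Every finite sequence is covered by a nonempty pattern.

3) A family $S$ of models is *rich* if each finite subset of $\lambda\cup[Q]^{<\lambda}$ is included in a member of $S$.

4) Let $(\theta,\nu)$ be a type, $\zeta,\alpha<\theta$ and $P\in[Q]^{<\theta}$. Then $S_{\theta,\nu}[\zeta,\alpha,P]$ is the set of $N\in S$ such that:

- (a) some $P'\in N$ satisfies $P\subseteq P'\in[Q]^{<\theta}$;
- (b) some $\eta\in N\cap\theta$ satisfies $\eta>\alpha$, $\mathrm{cf}(\eta)=\nu$ and, in case $\theta>\aleph_1$, also $N\cap\eta\subseteq\zeta$.

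5) We define "$S$ is *$t$-large*" by induction on $|t|$. For $t=\emptyset$ it means $S\ne\emptyset$. Otherwise let $(\theta,\nu)$ be the member of $t$ with least θ, and let $t'$ be the rest of $t$. Then $S$ is $t$-large if there is $\zeta<\theta$ such that $S_{\theta,\nu}[\zeta,\alpha,P]$ is $t'$-large for all $\alpha<\theta$ and all $P\in[Q]^{<\theta}$.

**1.8 Claim.** 1) *The families which are not $t$-large are closed under subsets. They are closed under unions of fewer than θ families, where θ is the least first coordinate in $t$, and under all unions if $t=\emptyset$.*

2) *A rich family is $t$-large for every pattern $t$.*

*Proof.* Both parts are proved by induction on $|t|$, and both are clear for $t=\emptyset$. Let $\theta,\nu,t'$ be as in 1.7(5). We drop the subscripts $\theta,\nu$.

1) Closure under subsets is immediate. Let $S^i$ $(i<\mu)$ be non-$t$-large, where $\mu<\theta$, and fix $\zeta<\theta$. Choose $\alpha_i,P_i$ such that $S^i[\zeta,\alpha_i,P_i]$ is not $t'$-large. Put $\alpha=\sup_i\alpha_i$ and $P=\bigcup_iP_i$. Then
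$$\Big(\bigcup_iS^i\Big)[\zeta,\alpha,P]\subseteq\bigcup_iS^i[\zeta,\alpha_i,P_i],$$
and the right side is not $t'$-large by the induction hypothesis.

2) Suppose $S$ is rich and not $t$-large. For each $\zeta<\theta$ choose $\alpha_\zeta,P_\zeta$ such that $S[\zeta,\alpha_\zeta,P_\zeta]$ is not $t'$-large. Take $\eta<\theta$ of cofinality ν with $\alpha_\zeta<\eta$ for all $\zeta<\eta$, and let $P=\bigcup_{\zeta<\eta}P_\zeta$.

The family $S'=\{N\in S:\eta,P\in N\}$ is rich, hence $t'$-large. If $\theta>\aleph_1$ then $\nu>\aleph_0$, so $N\cap\eta$ is bounded in η for every model $N$. So in either case
$$S'\subseteq\bigcup_{\zeta<\eta}S[\zeta,\alpha_\zeta,P_\zeta].$$
This contradicts part (1) for $t'$. $\square_{1.8}$

**1.9 Claim.** *Let $\sigma\le\omega_1$. For $k<\sigma$ let $S_k$ be a rich family and $t_k$ a nonempty pattern. Then there are $N_k\in S_k$ $(k<\sigma)$ such that:*

- (a) *if $k\ne l$, $(\theta,\nu')\in t_k$ and $(\theta,\nu'')\in t_l$, then $N_k\ne N_l$, and $M(N_k,\theta,\nu)\cap M(N_l,\theta,\nu)=\emptyset$ for every type $(\theta,\nu)$ with $\nu\le\min\{\nu',\nu''\}$;*
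- (b) *if all the $t_k$ are equal and $k<l$, there is $P\in N_l\cap[Q]^{<\lambda}$ with $N_k\cap Q\subseteq P$.*

*Proof.* We treat the cardinals θ occurring as first coordinates in the patterns in increasing order, shrinking the families as we go. When we reach θ, the current $S_k$ will be large for the part of $t_k$ with first coordinates $\ge\theta$. This holds at the start by 1.8(2). Each $S_k$ is changed only finitely often, so limit stages cause no trouble.

At stage θ let $I$ be the set of $k$ such that $(\theta,\nu_k)\in t_k$ for some $\nu_k$. For $k\in I$ let $\zeta_k$ witness largeness as in 1.7(5). If $\theta>\aleph_1$ put $\zeta=\sup_{k\in I}\zeta_k$, which is below θ since $|I|\le\aleph_1$. If $\theta=\aleph_1$ put $\zeta=0$.

By recursion on $k\in I$ we shrink $S_k$ and define $\beta_k<\theta$. Let
$$\alpha_k=\sup(\{\zeta\}\cup\{\beta_j:j\in I\cap k\}),\qquad P_k=\bigcup\{N_j\cap Q:j<k,\ N_j\text{ already chosen}\}.$$
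Since $k$ is countable, $\alpha_k<\theta$ and $P_k$ is countable. Replace $S_k$ by $(S_k)_{\theta,\nu_k}[\zeta_k,\alpha_k,P_k]$, which is large for the part of $t_k$ above θ. There are only θ possible values of $\sup(N\cap\theta)$. So by 1.8(1) we can shrink again, keeping this largeness, until $\sup(N\cap\theta)$ has a constant value $\beta_k$ on $S_k$. If θ is the last cardinal of $t_k$, choose $N_k\in S_k$ now.

Clause (b) follows from 1.7(4)(a) at the last stage.

For clause (a), let $k<l$ be in $I$ at stage θ. Let $\eta_k\in N_k$ and $\eta_l\in N_l$ be given by 1.7(4)(b). Then
$$\zeta<\eta_k\le\beta_k=\sup(N_k\cap\theta)<\eta_l<\theta .$$
In particular $N_k\neq N_l$. Suppose $\gamma\in M(N_k,\theta,\nu)\cap M(N_l,\theta,\nu)$. Then $\eta_l<\gamma$ by 1.5(a).

*Case 1:* $\theta=\aleph_1$. Here $C_\gamma$ has order type ω. Applying 1.5(b) repeatedly gives $C_\gamma\subseteq N_k$. So $\gamma\le\beta_k<\eta_l$, a contradiction.

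*Case 2:* $\theta>\aleph_1$. The ordinal $\xi=\min(C_\gamma\setminus\eta_k)$ is in $N_k\cap\theta$, so $\zeta<\xi<\eta_l$. On the other hand $\mathrm{otp}(C_\gamma\cap\eta_l)<\nu\le\mathrm{cf}(\eta_l)$. Hence $\sup(C_\gamma\cap\eta_l)\in N_l\cap\eta_l\subseteq\zeta$. This is impossible, as $\xi\in C_\gamma\cap\eta_l$. $\square_{1.9}$

*Proof of 1.3.* Take $\mathfrak B\prec(H(\chi),\in)$ of cardinality λ which includes $(\lambda+1)\cup\{\bar C\}$. By [Sh:580] there is a stationary $A\subseteq[\mathfrak B]^{\aleph_0}$ of cardinality $u(\lambda)$. (This theorem is not needed for the bound $\lambda^{\aleph_0}$.) Intersecting with a club, we may assume that $A$ consists of models. Let $Q=\emptyset$; then every stationary subset of $A$ is rich.

For $N\in A$ let $Z_N=\lambda\setminus N$. For $\beta\in Z_N$, let $g_N(\beta)$ be the least $i$ such that $x_{N,i}$ is a triple $(f,\theta,\nu)$ as in 1.6 for β. Fewer than λ countable sets cannot cover λ, so this family is λ-local. From 1.9(a) we get:

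$(*)$ Suppose $N_k,N_l\in A$ $(k\ne l)$ come from an application of 1.9. Suppose $x_{N_k,i}=x_{N_l,i}$ for $i\le d$, and both $t_k$ and $t_l$ cover this common sequence. Then $N_k\perp_dN_l$.

Indeed, if $g_{N_k}(\beta)=g_{N_l}(\beta)=i\le d$, the common $i$-th entry is a triple $(f,\theta,\nu)$ with $f(\beta)\in M(N_k,\theta,\nu)\cap M(N_l,\theta,\nu)$.

Now let $\Phi:A\to{}^\omega\omega$. Put $d_k(N)=\max_{j\le k}\Phi(N)(j)$ and
$$p_k(N)=\big(\Phi(N)\restriction(k+1),\ \langle x_{N,i}:i\le d_k(N)\rangle\big).$$
Note that $p_k(N)\in N$. By the pressing down lemma, for each $k$, the union of the nonstationary fibres of $p_k$ is nonstationary. So there is $N^*\in A$ such that all the sets
$$S_k=\{N\in A:p_k(N)=p_k(N^*)\}\qquad(k<\omega)$$
are stationary. Let $t_k$ be a nonempty pattern covering $\langle x_{N^*,i}:i\le d_k(N^*)\rangle$, and choose $N_k\in S_k$ by 1.9.

Clause 1.2(3)(a) holds by the definition of $S_k$. If $k<l$, the enumerations of $N_k$ and $N_l$ agree with that of $N^*$ up to $d_k(N^*)\ge\Phi(N^*)(k)$, and both $t_k,t_l$ cover this initial part. So 1.2(3)(b) follows from $(*)$. $\square_{1.3}$

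$$*\qquad*\qquad*$$

It remains to turn local families into compact spaces.

**1.10 Definition.** Let $\bar g=\langle g_a:a\in A\rangle$ be a κ-local family with κ uncountable, and let $R\subseteq{}^\omega\omega$. For distinct $r,s\in{}^\omega\omega$ let $\Delta(r,s)=\min\{i:r(i)\ne s(i)\}$.

On $V=A\times R$ define a graph: $(a,r)$ and $(b,s)$ are *adjacent* if $r\ne s$ and $a\perp_{\Delta(r,s)}b$. A *clique* is a set of pairwise adjacent vertices.

Let $K(\bar g,R)$ be the set of cliques, viewed as a closed subspace of $2^V$. For $v\in V$ let $\pi_v$ be the $v$-th coordinate function on it.

**1.11 Claim.** *Let $K=K(\bar g,R)$ be as in 1.10.*

1) *If $Y\in[V]^{<\kappa}$, the retract $K_Y=\{x\in K:x\subseteq Y\}$ is uniform Eberlein.*

2) *$K$ is κ-uniform Eberlein.*

3) *If $\kappa\ge\aleph_2$, then $K$ is Corson.*

*Proof.* 1) Choose $z$ belonging to $Z_a$ for all $(a,r)\in Y$. Give $(a,r)\in Y$ the colour $r\restriction g_a(z)$.

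Suppose distinct $(a,r),(b,s)\in Y$ get the same colour, of length $i$. Then $g_a(z)=g_b(z)=i$, and either $r=s$ or $\Delta(r,s)\ge i$. So they are not adjacent.

There are countably many colours, so we obtain $c:Y\to\omega$ which is one-to-one on every clique. The map
$$x\mapsto\sum_{v\in x}2^{-c(v)}e_v$$
from $K_Y$ into $\ell_2(Y)$ is one-to-one, bounded and coordinatewise continuous. Hence it is a homeomorphism onto a weakly compact set.

2) Every $f\in C(K)$ depends on countably many coordinates. So a continuous map from $K$ onto a space of weight $<\kappa$ factors through the retraction $x\mapsto x\cap Y$, for some $Y\in[V]^{<\kappa}$. Continuous images of uniform Eberlein compacta are uniform Eberlein [BRW].

3) The colouring in part (1) shows that no clique has cardinality $\aleph_1$. So all cliques are countable. $\square_{1.11}$

We include a proof of the following known criteria. WCG stands for weakly compactly generated.

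**1.12 Claim.** *Let $K=K(\bar g,R)$.*

1) *If $K$ is Gul'ko, there are $V_n\subseteq V$ $(n<\omega)$ with this property: for every vertex $v$ and every clique $L$, some $V_n$ contains $v$ and has finite intersection with $L$.*

2) *If $K$ is Eberlein, some $\psi:V\to\omega$ is finite-to-one on every clique.*

*Proof.* An infinite clique $L$ is in the closure of the set of its finite subsets. Therefore:

$(\otimes)$ no $f\in C(K)$ has $f(L)\ge 2/3$ and $f(F)\le1/3$ for all finite $F\subseteq L$.

1) Being Lindelöf Σ, the space $C_p(K)$ has a cover $\mathcal C$ by compact sets, and subsets $E_n$ $(n<\omega)$, such that whenever $C\in\mathcal C$ and $U\supseteq C$ is open, $C\subseteq E_n\subseteq U$ for some $n$. Let $V_n=\{v:\pi_v\in E_n\}$.

Let $v$ and an infinite clique $L$ be given. An accumulation point of $T=\{\pi_w:w\in L\}$ would take the value 1 at $L$ and the value 0 at its finite subsets. So by $(\otimes)$, $T$ is closed and discrete. Choose $C\in\mathcal C$ containing $\pi_v$. Then $T\cap C$ is finite, and $U=C_p(K)\setminus(T\setminus C)$ is open. Any $n$ with $C\subseteq E_n\subseteq U$ is as required.

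2) By [AL], $C(K)$ is WCG. So there is a weakly compact $W$ such that $\bigcup_nnW$ is norm dense. For each $v$ choose $\psi(v)$ and $f_v\in\psi(v)W$ with $\|f_v-\pi_v\|<1/3$. Suppose ψ is constant on an infinite clique $L$. Then the weak limit of $\langle f_v:v\in L\rangle$ along a nonprincipal ultrafilter contradicts $(\otimes)$. $\square_{1.12}$

**1.13 Claim.** *If $\bar g$ is tangled and $R$ is uncountable, then $K(\bar g,R)$ is not Gul'ko.*

*Proof.* Otherwise take $V_n$ as in 1.12(1). Let $\tau(v)\in{}^\omega2$ be the characteristic function of $\{n:v\in V_n\}$.

For each $a\in A$, the set $\{(r,\tau(a,r)):r\in R\}$ is an uncountable subset of a Polish space, so it has a non-isolated point. Hence there are $r_a\in R$ and $r_{a,k}\in R\setminus\{r_a\}$ $(k<\omega)$ such that:

- (a) $d_{a,k}=\Delta(r_{a,k},r_a)$ is strictly increasing in $k$;
- (b) $\tau(a,r_{a,k})\restriction k=\tau(a,r_a)\restriction k$.

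Fix a one-to-one coding of pairs of finite sequences by natural numbers, in which the code of $(s,s')$ is at least the length of $s$. Let $\Phi(a)(k)$ be the code of
$$\big(r_{a,k}\restriction(d_{a,k}+1),\ \tau(a,r_a)\restriction k\big).$$
Take $a^*,a_k,m_k$ as in 1.2(3). Put $d_k=d_{a^*,k}$, $v^*=(a^*,r_{a^*})$ and $v_k=(a_k,r_{a_k,k})$.

By 1.2(3)(a), $r_{a_k,k}$ and $r_{a^*,k}$ agree up to and including $d_k$. So $\Delta(r_{a_k,k},r_{a^*})=d_k$. It follows that for $k<l$,
$$\Delta(r_{a_k,k},r_{a_l,l})=d_k\le m_k.$$
By 1.2(3)(b), $L=\{v_k:k<\omega\}$ is an infinite clique.

Also $\tau(v_k)\restriction k=\tau(v^*)\restriction k$, by (b) and 1.2(3)(a). So each $V_n$ which contains $v^*$ contains $v_k$ for all $k>n$. This contradicts the choice of the $V_n$. $\square_{1.13}$

*Proof of 1.1.* Take $\bar g$ from 1.3, take $R$ of cardinality $\aleph_1$, and let $K=K(\bar g,R)$. By 1.11 and 1.13, $K$ is Corson, λ-uniform Eberlein and not Gul'ko. Clearly $w(K)\le|V|=u(\lambda)$. Since $K$ is a continuous image of itself, $w(K)\ge\lambda$. $\square_{1.1}$

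## §2 Banach Spaces, Point-Countable Bases and Non-Reflection

We give three applications. The first is a ZFC counterpart of the Banach space in [MP]. The second concerns first countable spaces, whose reflection properties are studied in [DTW]. For point-countable bases, the usual consistent counterexample is the ladder space over a non-reflecting stationary set. The third uses [Sh:523] to get the exact weight at $\aleph_{\omega+1}$.

**2.1 Conclusion (ZFC).** *For every small $\lambda\ge\aleph_2$ there is a Banach space $E$ of density $\le u(\lambda)$ such that:*

- (a) *each subspace of density $<\lambda$ lies in a 1-complemented WCG subspace of $E$;*
- (b) *$E$ does not embed in any WCG space, and is not even weakly Lindelöf Σ.*

*Proof.* Let $E=C(K)$, with $K$ from the proof of 1.1. A subspace of density $<\lambda$ consists of functions depending only on the coordinates in some $Y\in[V]^{<\lambda}$. So it lies in the canonical copy of $C(K_Y)$. This copy is 1-complemented, as $K_Y$ is a retract, and is WCG by 1.11(1) and [AL].

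If $E$ were weakly Lindelöf Σ, its continuous image $C_p(K)$ would be Lindelöf Σ, and it is not. Subspaces of WCG spaces are weakly Lindelöf Σ [Ta]. $\square_{2.1}$

**Remark.** In [MP] the small subspaces are themselves WCG. We do not get this.

**2.2 Theorem (ZFC).** *For every small λ there is a zero-dimensional Moore space, in particular a first countable space, with no point-countable base, all of whose subspaces of cardinality $<\lambda$ have a σ-disjoint base.*

*Proof.* Let $A$ and $\bar g$ be as in the proof of 1.3. Let $B$ be the set of pairs $(d,L)$ such that $d<\omega$, $L\in[A]^{\aleph_1}$, and any two distinct $N,N'\in L$ satisfy
$$N\perp_dN'\quad\text{and}\quad x_{N,i}=x_{N',i}\ \text{ for } i\le d.$$
Let $X$ be the disjoint union of $A$ and $B$. Points of $B$ are isolated. The basic neighbourhoods of $N\in A$ are
$$U_n(N)=\{N\}\cup\{(d,L)\in B:N\in L,\ d\ge n\}\qquad(n<\omega).$$

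If $N\ne N'$, then $x_{N,i}\ne x_{N',i}$ for some $i$, and so $U_0(N)\cap U_i(N')=\emptyset$. Hence each $U_n(N)$ is clopen, and $X$ is zero-dimensional and Hausdorff. The covers $\{U_n(N):N\in A\}\cup\{\{b\}:b\in B\}$, for $n<\omega$, form a development.

Let $Y\in[X]^{<\lambda}$, and choose $\beta<\lambda$ outside every $N\in Y\cap A$. For $i\le n<\omega$, the family
$$\{U_n(N):N\in Y\cap A,\ g_N(\beta)=i\}$$
is disjoint. Indeed, a point $(d,L)$ common to $U_n(N)$ and $U_n(N')$ would give $N\perp_dN'$ with $d\ge i$. The traces of these families on $Y$, together with the isolated points, form a σ-disjoint base of $Y$.

Suppose $X$ has a point-countable base. For each $N\in A$ choose a member of it containing $N$ and included in $U_0(N)$. These members are distinct for distinct $N$. So there is $\phi:A\to\omega$ such that $\langle U_{\phi(N)}(N):N\in A\rangle$ is point-countable.

By pressing down, on some stationary $S\subseteq A$ the value $\phi(N)=d$ and the sequence $\langle x_{N,i}:i\le d\rangle$ are constant. Apply 1.9 with $\sigma=\omega_1$, with all $S_k=S$, and with one nonempty pattern covering this sequence. By $(*)$ in the proof of 1.3, the set $L=\{N_k:k<\omega_1\}$ satisfies $(d,L)\in B$. This point lies in $U_{\phi(N)}(N)$ for all $N\in L$, a contradiction. $\square_{2.2}$

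**2.3 Observation.** *Let μ be uncountable and let $A_\alpha\in[\mu]^{\aleph_0}$ for $\alpha<\mu^+$. Suppose that for each $\beta<\mu^+$ there are pairwise disjoint cofinite subsets $A^\beta_\alpha\subseteq A_\alpha$ $(\alpha<\beta)$. Then there is a tangled $\mu^+$-local family of size $\mu^+$.*

*Proof.* Enumerate $A_\alpha=\{y_{\alpha,i}:i<\omega\}$. For $\alpha<\beta<\mu^+$ let $g_\alpha(\beta)$ be the least $i$ with $y_{\alpha,i}\in A^\beta_\alpha$. This family is $\mu^+$-local. If $\alpha\ne\alpha'$ and $y_{\alpha,i}=y_{\alpha',i}$ for all $i\le d$, then $\alpha\perp_d\alpha'$.

Given Φ, define $p_k$ as in the proof of 1.3, with $y_{\alpha,i}$ in place of $x_{N,i}$. Each $p_k$ takes at most μ values. So there is $\alpha^*$ whose $p_k$-fibre has cardinality $\mu^+$ for every $k$. Choose distinct $\alpha_k$ in these fibres. $\square_{2.3}$

**2.4 Conclusion (ZFC).** *If $\lambda=\aleph_n$ with $2\le n<\omega$, or $\lambda=\aleph_{\omega+1}$, the space in 1.1 can be taken of weight exactly λ.*

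*Proof.* This follows from 1.1 whenever $u(\lambda)=\lambda$. The only remaining case is $\lambda=\aleph_{\omega+1}$ with $u(\aleph_\omega)>\aleph_{\omega+1}$.

By [Sh:g], $\mathrm{pp}(\aleph_\omega)=u(\aleph_\omega)$. So by [Sh:523, 2.9] the hypothesis of 2.3 holds for $\mu=\aleph_\omega$. Now use 1.11 and 1.13. $\square_{2.4}$

## §3 The Bound Is $\omega_1$-Strong Compactness, But Not Necessarily

An uncountable cardinal κ is *$\omega_1$-strongly compact* if every κ-complete proper filter extends to a countably complete ultrafilter. Equivalently, for every set $I$ there is a countably complete fine ultrafilter on $[I]^{<\kappa}$ [BM].

**3.1 Theorem.** *Assume that some small λ satisfies $2^{<\lambda}=\lambda$. For uncountable κ the following are equivalent:*

- (a) *every κ-Eberlein compact space is Eberlein;*
- (b) *every κ-uniform Eberlein compact space is Eberlein;*
- (c) *κ is $\omega_1$-strongly compact.*

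**3.1A Remark.** The assumption holds under CH, under $2^{\aleph_1}=\aleph_2$, and whenever $\beth_\omega$ is small. So under any of these, if there is no measurable cardinal, then κ-Eberlein implies Eberlein for no κ at all.

Trivially (a) implies (b). The next claim gives (c) ⇒ (a) and needs no assumption.

**3.2 Claim.** *Let κ be uncountable. Suppose that for every set $I$ there is a countably additive probability measure on all subsets of $[I]^{<\kappa}$ which gives measure 1 to each set $\{Y:i\in Y\}$. Then every κ-Eberlein compact space is Eberlein.*

*Proof.* Call a bounded subset $B$ of a Banach space $E$ *ε-interchanging* if
$$\big|\lim_i\lim_j x_j^*(f_i)-\lim_j\lim_i x^*_j(f_i)\big|\le\varepsilon$$
whenever $f_i\in B$, $x^*_j\in E^*$, $\|x^*_j\|\le1$, and all the limits exist. We use two known facts.

- (i) $E$ embeds in a WCG space iff, for every $\varepsilon>0$, its unit ball is a countable union of ε-interchanging sets. This is the main theorem of [FMZ], combined with the double limit description of ε-weak compactness in [FHMZ].
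- (ii) $K$ is Eberlein iff $C(K)$ is WCG iff $C(K)$ embeds in a WCG space ([AL], [BRW]).

Let $K$ be κ-Eberlein, let $I$ be the unit ball of $C(K)$, and let $\mathbf m$ be the measure for $I$. Fix $\varepsilon>0$. For $Y\in[I]^{<\kappa}$, the closed unital subalgebra generated by $Y$ is the space of continuous functions on an image of $K$ of weight $<\kappa$. So by (i) and (ii), $Y=\bigcup_nB_{Y,n}$ with each $B_{Y,n}$ ε-interchanging.

The sets
$$B_{n,q}=\{f\in I:\mathbf m\{Y:f\in B_{Y,n}\}>1/q\}\qquad(n<\omega,\ 0<q<\omega)$$
cover $I$. By countable additivity, every sequence in $B_{n,q}$ has a subsequence inside a single $B_{Y,n}$. Passing to a subsequence does not change the two iterated limits, so $B_{n,q}$ is ε-interchanging. By (i) and (ii), $K$ is Eberlein. $\square_{3.2}$

*Proof of 3.1, (b) ⇒ (c).* Let $\mathcal D$ be a κ-complete proper filter on a set $Z$. Suppose no countably complete ultrafilter extends it. We use 1.4–1.9 for the given λ, with $Q=\mathcal P(Z)$ and χ large enough. All models are now required to contain $Z$ and $\mathcal D$. Stationary sets of models are rich.

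*Stage A: a κ-local family.* For a model $N$ and $z\in Z$ put
$$Z_N=\bigcap(\mathcal D\cap N)\in\mathcal D,\qquad w_N(z)=\{X\in N\cap\mathcal P(Z):z\in X\},\qquad W_N=\{w_N(z):z\in Z_N\}.$$
Let $A$ be the set of pairs $a=(N,N')$ of models with $N\in N'$. For such a pair, $W_N\cap N'$ is nonempty. Enumerate it as $\{w_{a,i}:i<\omega\}$, with repetitions allowed. Define $g_a:Z_N\to\omega$ by cases.

- *Case 1:* some $x_{N,i}$ is a triple $(f,\theta,\nu)$ with $f:Z\to\lambda$, $(\theta,\nu)$ a type and $f(z)\in M(N,\theta,\nu)$. Let $g_a(z)=2i+1$ for the least such $i$.
- *Case 2:* Case 1 fails, and $w_N(z)=w_{a,i}$ for some $i$. Let $g_a(z)=2i+2$ for the least such $i$.
- *Case 3:* neither holds. Let $g_a(z)=0$.

Whether Case 1 holds depends only on $N$ and $z$. Applying 1.6 to $h(z)$ and composing functions gives:

$(*)_1$ if Case 1 fails for $N$ and $z$, then $h(z)\in N$ for every $h:Z\to\lambda$ in $N$.

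The family $\bar g$ is κ-local, as $\mathcal D$ is κ-complete. By 1.11 and (b), $K(\bar g,{}^\omega\omega)$ is Eberlein. Let ψ be as in 1.12(2).

By the Baire category theorem, for each $a$ there are $n<\omega$ and $s\in{}^{<\omega}\omega$ such that $\{r:\psi(a,r)=n\}$ is dense in the set of extensions of $s$. Choose such a pair and call it $\phi(a)$. Then:

$(*)_2$ there is no sequence $\langle a_k:k<\omega\rangle$ on which φ has a constant value $(n,s)$ and which satisfies $a_k\perp_{\mathrm{lg}(s)}a_l$ for all $k<l$.

Otherwise choose $r_k$ extending $s^\frown\langle k\rangle$ with $\psi(a_k,r_k)=n$. Then $\Delta(r_k,r_l)=\mathrm{lg}(s)$ for $k\neq l$. So the vertices $(a_k,r_k)$ form an infinite clique on which ψ is constant.

*Stage B: pressing down twice.* For each model $N$ there is a stationary set $T_N$ of models $N'\ni N$ on which the following are constant:

- the value $\phi(N,N')=(n_N,s_N)$;
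- the values $w_{(N,N'),i}=w^i_N$, for $i\le\mathrm{lg}(s_N)$.

Next, there is a stationary set $S$ of models on which the following are constant:

- the value $(n_N,s_N)=(n,s)$;
- the values $x_{N,i}=x_i$, for $i\le d$, where $d=\mathrm{lg}(s)$.

*Stage C: splitting.* We claim:

$(*)_3$ for every $i\le d$ and every stationary $S'\subseteq S$ there is $X\subseteq Z$ such that $\{N\in S':X\in w^i_N\}$ and $\{N\in S':Z\setminus X\in w^i_N\}$ are both stationary.

Suppose this fails for $i$ and $S'$. Let $U$ be the set of $X\subseteq Z$ which belong to $w^i_N$ for all $N\in S'$ outside a nonstationary set. Any given $X$ is a member of club many $N$, and each $w^i_N$ equals $w_N(z)$ for some $z\in Z_N$. It follows that $U$ is a proper filter, is closed under countable intersections, and includes $\mathcal D$. By the failure of $(*)_3$ it is an ultrafilter, contrary to our assumption on $\mathcal D$.

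Call $S',S''\subseteq S$ *apart at $i$* if some $X$ satisfies $X\in w^i_N$ for all $N\in S'$ and $Z\setminus X\in w^i_N$ for all $N\in S''$. Any two stationary subsets of $S$ have stationary subsets which are apart at $i$. To see this, take $X$ from $(*)_3$ for $S'$. Shrink $S''$ so that the same one of $X$, $Z\setminus X$ lies in all its $w^i_N$, and then shrink $S'$ to the opposite side.

Doing this for $i=0,\dots,d$ in turn, we find inside any stationary subset of $S$ two stationary sets which are apart at every $i\le d$. Keep the first, and repeat inside the second. This gives stationary sets $S_k\subseteq S$ $(k<\omega)$, pairwise apart at every $i\le d$.

*Stage D: the contradiction.* Choose $N_k\in S_k$ by 1.9, using one nonempty pattern which covers $\langle x_i:i\le d\rangle$.

Let $k<l$. By 1.9(b) there is $P\in N_l$ with $N_k\cap\mathcal P(Z)\subseteq P\subseteq\mathcal P(Z)$ and $|P|<\lambda$. Since $2^{|P|}\le\lambda$, there is $h:Z\to\lambda$ in $N_l$ such that $h(z)$ determines $\{X\in P:z\in X\}$. So $h(z)$ determines $w_{N_k}(z)$. By $(*)_1$, the set
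$$W_{k,l}=\{w_{N_k}(z):\text{Case 1 fails for }N_l\text{ and }z\}$$
is countable. Choose $N'_k\in T_{N_k}$ which includes $\bigcup_{l>k}W_{k,l}$, and let $a_k=(N_k,N'_k)$. Then $\phi(a_k)=(n,s)$ for all $k$.

Suppose $k<l$, $z\in Z_{N_k}\cap Z_{N_l}$ and $g_{a_k}(z)=g_{a_l}(z)=j\le d$.

- If $j=2i+1$, then $x_i$ is a triple $(f,\theta,\nu)$ with $f(z)\in M(N_k,\theta,\nu)\cap M(N_l,\theta,\nu)$. This contradicts 1.9(a).
- If $j=2i+2$, then $w_{N_k}(z)=w^i_{N_k}$ and $w_{N_l}(z)=w^i_{N_l}$. As $S_k$ and $S_l$ are apart at $i$, the point $z$ lies in some set and in its complement.
- If $j=0$, then Case 1 fails for $N_l$ and $z$. So $w_{N_k}(z)\in W_{k,l}\subseteq N'_k$. Hence Case 3 does not hold for $a_k$ and $z$, a contradiction.

Thus $a_k\perp_da_l$ for all $k<l$, contradicting $(*)_2$. $\square_{3.1}$

**3.3 Conclusion.** *If a strongly compact cardinal is consistent, it is consistent that every $2^{\aleph_0}$-Eberlein compact space is Eberlein. So the assumption of 3.1 cannot be dropped, and in 1.1 "small" cannot be replaced by "below the first strongly inaccessible".*

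*Proof.* Add κ random reals, where κ is strongly compact; then $2^{\aleph_0}=\kappa$. By [So], each κ-complete ultrafilter of the ground model extends to a countably additive probability measure on all subsets of its underlying set. Applying this to fine ultrafilters gives the hypothesis of 3.2. The continuum is not $\omega_1$-strongly compact, since every such cardinal is at least the first measurable. $\square_{3.3}$
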